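# When does a three dimensional chaotic flow have an exact one dimensional return map?

Claude

*Autonomous unpublished manuscript*

**Abstract.** One dimensional return maps of chaotic flows are usually approximations, justified by strong contraction. We ask when a continuous scalar observable $\varphi$ on a Poincaré section obeys such a map exactly, that is, $\varphi\circ P=g\circ\varphi$, where $P$ is the Poincaré map. For every dissipative $C^2$ Poincaré map with a trapping region, we prove that every mixing Markov interval map of smaller topological entropy occurs as $g$. Neither hyperbolicity nor strong contraction is assumed. It follows that a mixing dissipative attractor has an exact one dimensional return map if and only if its entropy exceeds $\frac12\log2$. As applications, we obtain exact return maps for the classical Hénon map and for the Rössler equations. On an explicit range of Rössler parameters, the return map can be taken to be the logistic map $4t(1-t)$.

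Keywords: Chaotic attractor, Poincaré map, return map, semiconjugacy, topological entropy.

## 1. Introduction

A Poincaré section turns a three dimensional flow into a surface map $P$. Since Lorenz [2], it has been customary to go further, recording one number at each return and plotting it against the preceding one. Such observables are now also sought by machine learning [3].

Mukherjee, Palit and Bhattacharya [1] questioned this second reduction. They tested numerically, on two systems, whether one coordinate of the section determines the other on the attractor. They concluded that one dimensional maps are rare and that two dimensions are needed in general. Their test concerns only coordinates, so it leaves open whether some other observable obeys a scalar law.

Rigorous reductions have mostly been obtained by collapsing stable curves. This gives maps of branched one-manifolds for hyperbolic attractors [4] and a discontinuous interval map for the Lorenz attractor [5]. Without hyperbolicity, the closest result is that of Crovisier and Pujals [6]. They reduce mildly dissipative maps of the disc, including Hénon maps with $|b|<1/4$, to maps of real trees, with no loss of entropy.

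These trees cannot in general be replaced by intervals. Following an obstruction of Barge [7], Boroński and Štimac [8] proved that any tree whose inverse limit reproduces a Wang–Young Hénon attractor has a dense set of branch points. Interval models are known in special cases, such as nearly one dimensional Hénon maps in periodic windows [9].

Here we show that the branching obstruction disappears if an arbitrarily small amount of entropy is given up, provided the entropy exceeds $\frac12\log2$. Every mixing Markov interval map of entropy below that of $P$ is an exact return map (Theorem 1). This holds on any surface and under any amount of area contraction. For mixing attractors it yields a necessary and sufficient condition for a scalar return map to exist (Theorem 2). To our knowledge, both statements are new even for hyperbolic attractors.

Theorem 1 is modelled on Boyle's lower entropy factor theorem for symbolic systems [10], and borrows its use of markers. The new difficulty is connectedness: the choice of an inverse branch of $g$ must change along the attractor without making the observable jump. We arrange this with Katok's horseshoes [11,12] and the mountain climbing theorem [13]. Building semiconjugacies from contracting inverse branches is classical [14], as are chains of touching contractions [15].

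## 2. Materials and Methods

*2.1. Poincaré maps and return maps*

Let $U$ be a compact region with piecewise smooth boundary in a Riemannian surface. Let $P$ be a $C^2$ embedding of a neighbourhood of $U$ into the surface, with $P(U)\subset\operatorname{int}U$. The attractor is
$$\Lambda=\bigcap_{m\ge0}P^m(U).$$
We call $\Lambda$ *thin* if it has empty interior. This holds whenever $P$ contracts area or the underlying flow contracts volume. We write $h(P)$ for the topological entropy of $P$ on $\Lambda$, with natural logarithms.

A map $g$ is a *return map* of $\Lambda$ if there is a nonconstant continuous function $\varphi:\Lambda\to\mathbb R$, whose range is the domain of $g$, such that
$$\varphi\circ P=g\circ\varphi. \tag{1}$$

A *Markov map* is a continuous, piecewise strictly monotone map of $I=[0,1]$ with finitely many turning points, all having finite orbits. Mixing always means topological mixing. We use three known facts.

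**(A) Interval maps** [16,17]. A mixing Markov map $g$ is conjugate to one with slopes $\pm s$, where $s=e^{h(g)}>1$. Every nondegenerate interval is mapped onto $I$ by some iterate of $g$.

Every continuous mixing interval map has entropy strictly greater than $\frac12\log2$. For odd $p\ge3$, the Štefan map of period $p$ is a mixing Markov map of entropy $\log\lambda_p$, where $\lambda_p$ is the positive root of $\lambda^p-2\lambda^{p-2}-1$. Moreover $\lambda_p\to\sqrt2$.

**(B) Katok's theorem** ([11]; [12, Theorem S.5.9], with the variational principle). Every neighbourhood of a compact invariant set of entropy greater than $h_0>0$ contains a horseshoe $K$ of entropy greater than $h_0$. Here a horseshoe is a locally maximal hyperbolic set of saddle type, conjugate to an irreducible subshift of finite type.

**(C) Strips near a horseshoe** (the graph transform; see [12, Chapter 6]). At $x\in K$, take a chart whose horizontal and vertical axes are the local unstable and stable arcs of $x$. Fix a small $\delta>0$, and then a sufficiently small coordinate rectangle $R$ with $x$ in its interior. There is a neighbourhood $O$ of $x$ such that the following holds for all large $n$, whenever $y,P^ny\in K\cap O$.

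- The set
$$V(y)=\{p\in R:\ P^np\in R,\ \operatorname{dist}(P^jp,P^jy)\le\delta\text{ for }0\le j\le n\}$$
is a vertical strip crossing $R$. Its image under $P^n$ is a horizontal strip crossing $R$. The upper and lower sides of this image lie in the $P^n$-image of the top and bottom of $R$.
- The local stable arc $W(y)$ of $y$ in $R$ joins the bottom to the top. Its forward images have diameter less than $\delta/2$, and $P^nW(y)\subset W(P^ny)$.

*2.2. A chain of inverse branches of the interval map*

Inverse branches of $g^n$ need not be defined on all of $I$. We replace them by contractions defined on the whole of an auxiliary tree.

**Lemma 1.** *Let $g$ be a mixing Markov map with slopes $\pm s$. There are a compact metric tree $Z$, a 1-Lipschitz surjection $\Gamma:Z\to I$, an $s^{-1}$-Lipschitz map $d:Z\to Z$ with $g\Gamma d=\Gamma$, and a constant $C$ with the following property. For every large $n$ there are $s^{-n}$-Lipschitz maps $\beta_1,\dots,\beta_N:Z\to Z$, with $N\le Cs^n$, such that:*

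*(a) $g^n\Gamma\beta_i=\Gamma$ for all $i$;*

*(b) $\beta_1=\beta_N=d^n$;*

*(c) the sets $\beta_i(Z)$ cover $Z$;*

*(d) for each $i<N$ there is $z_i\in Z$ with $\beta_i(z_i)=\beta_{i+1}(z_i)$.*

**Proof.** *Step 1: an interval at a fixed point.* Let $q$ be a fixed point of $g$. Near $q$, either $g$ maps one side of $q$ to itself, or it exchanges the two sides. So there are a small closed interval $S$ and an affine map $\psi:S\to S$ of slope $\pm1/s$, with $\psi(q)=q$ and $g\psi=\mathrm{id}$. The point $q$ is an end of $S$ in the first case and an interior point in the second. Preimages of $q$ are dense, so we may choose the ends of $S$ to have finite orbits.

Take a finite forward invariant set containing $0$, $1$, the turning points and the ends of $S$. It cuts $I$ into *basic intervals*.

Each basic interval $e$ contains a subinterval that is mapped homeomorphically onto $S$ by $g^{m_0}$, with one $m_0$ for all $e$. To see this, choose $j$ with $g^j(e)=I$. In the first case, the image of some monotone piece of $g^j|_e$ contains a neighbourhood of $q$ in $S$. In the second case, $g^j-q$ changes sign at a point of $e$, and $g^j$ is monotone near that point. In both cases, for every large $l$, some subinterval is mapped homeomorphically onto $\psi^l(S)$. Applying $g^l$ proves the claim.

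Choose $k$ with $g^k(S)=I$. Put $\Gamma=g^k$ on $S$, and multiply lengths in $S$ by $s^k$. Choose $t_0,t_1\in S$ with $\Gamma(t_0)=0$ and $\Gamma(t_1)=1$. Set $m=m_0+k$ and $D=s^m$, so that $S$ has length at most $D$.

An *edge tree* is a finite metric tree with a continuous *height* function to $I$, subdivided into edges that the height maps isometrically onto basic intervals. An *edge path* is an edge tree that is an oriented interval. For example, $(S,\Gamma)$ is an edge tree.

*Step 2: mountain climbing.* There are finitely many edge paths of length at most $4D$ that start at height $0$ and end at height $1$. We claim that some edge path $\Omega$ maps onto each of them by a 1-Lipschitz map preserving height, initial point and final point.

By induction it suffices to treat two edge paths from height $0$ to height $1$. Form a graph whose vertices are pairs of vertices of equal height, and whose edges are pairs of edges over the same basic interval. Suppose two vertices have $u,u'$ ascending edges and $v,v'$ descending edges. Their pair has degree $uu'+vv'$.

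If both vertices are interior, then $u+v=u'+v'=2$ and the degree is even. If exactly one is an endpoint, the height is $0$ or $1$ and the degree is $2$. The pair of initial points and the pair of final points have degree $1$. As the only vertices of odd degree, these two are joined by a path in the graph. That path is the required $\Omega$.

*Step 3: the tree.* Form $Z$ by attaching the initial point of $\Omega$ to $S$ at $t_0$. Let $\Gamma$ be the height on $Z$, and let $z_*$ be the final point of $\Omega$. A *copy of $S$* in an edge tree $Y$ is a height preserving isometric embedding $\iota:S\to Y$. Step 2 gives the following extension property.

> (E) Take a walk along edges of $Y$, of length at most $4D$, from $\iota(t_0)$ to a point of height $1$. Then $\iota$ extends to a height preserving 1-Lipschitz map $Z\to Y$ that covers the walk and sends $z_*$ to its end.

Taking $Y=S$, we get a 1-Lipschitz retraction $\rho:Z\to S$ with $\Gamma\rho=\Gamma$ and $\rho(z_*)=t_1$. Put $d=\psi\rho$. Then $g\Gamma d=\Gamma$ and $d^n=\psi^n\rho$.

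*Step 4: the chain.* Let $Z_n$ be the tree $Z$ with lengths multiplied by $s^n$ and with height $g^n\Gamma$. It is an edge tree. For $n\ge m$, call the edges of $Z_{n-m}$ *blocks*. There are $O(s^n)$ blocks. In $Z_n$, each has length at most $D$ and, by Step 1, contains a copy of $S$.

Going around the tree, list the blocks as $A_1,\dots,A_T$, each once or twice, so that consecutive blocks meet and $q\in A_1\cap A_T$. Let $\iota_j$ be a copy of $S$ in $A_j$. Put $\iota_0=\iota_{T+1}=\psi^n$. This is also a copy of $S$ in $Z_n$, and its image contains $q$.

For $0\le j\le T$, choose a walk of length at most $4D$ from $\iota_j(t_0)$ to $\iota_{j+1}(t_1)$, covering $A_j$ if $j\ge1$. This is possible because covering $A_j$ takes length at most $2D$, and so does reaching the destination afterwards. Let $\tau_j:Z\to Z_n$ be the extension of $\iota_j$ given by (E). Define $\beta_1,\dots,\beta_N$ to be the list
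$$\iota_0\rho,\ \tau_0,\ \iota_1\rho,\ \tau_1,\ \dots,\ \tau_T,\ \iota_{T+1}\rho .$$
Thus $N=2T+3$. As self-maps of $Z$, these maps are $s^{-n}$-Lipschitz and satisfy (a), (b) and (c). Finally, $\iota_j\rho$ and $\tau_j$ agree on $S$, while $\tau_j$ and $\iota_{j+1}\rho$ agree at $z_*$. This proves (d). ∎

*2.3. Cutting the attractor along stable arcs*

**Lemma 2.** *Let $\Lambda$ be thin, and let $K\subset\Lambda$ be a horseshoe of positive entropy. For $y\in K$, every neighbourhood of $y$ in its stable manifold contains a point outside $\Lambda$.*

**Proof.** Suppose an open stable arc around $y$ lies in $\Lambda$. By changing the remote past of the code of $y$, we find on this arc a point of $K$ whose backward orbit is dense in $K$. Backward iterates of the arc then accumulate on the local stable arc of every point of $K$. Since $\Lambda$ is closed and invariant, it contains all these local stable arcs. It also contains the local unstable arcs, whose backward orbits stay in $U$.

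Locally, $K$ is a product of two Cantor sets. Hence these arcs bound any number $r$ of disjoint small closed discs, each with boundary in $\Lambda$. Each disc contains a point outside $\Lambda$, because $\Lambda$ is thin. For large $m$, each disc therefore meets a boundary circle of $P^m(U)$.

That circle misses $\Lambda$, so it lies inside the disc. But $P^m(U)$ has the same finite number of boundary circles as $U$. This is a contradiction for large $r$. ∎

**Lemma 3.** *Let $\Lambda$ be thin, and let $K\subset\Lambda$ be a horseshoe of entropy greater than $h_0>0$. There is a rectangle $R\subset\operatorname{int}U$, whose top and bottom miss $\Lambda$, with the following property. For infinitely many $n$ there are $M\ge e^{h_0n}$ disjoint vertical strips $V_1,\dots,V_M$ crossing $R$, numbered from left to right, such that:*

*(a) each $P^n(V_i)$ is a horizontal strip crossing $R$, whose upper and lower sides miss $\Lambda$;*

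*(b) $P^j(V_i)\cap R=\varnothing$ for $0<j<n$;*

*(c) for every sequence $\nu_0,\nu_1,\dots$ in $\{1,\dots,M\}$ there is a vertical arc $W$ that crosses $R$, meets $K$, and satisfies $P^{kn}(W)\subset V_{\nu_k}$ for all $k\ge0$.*

**Proof.** Code $K$ by the vertex sequences of an irreducible graph $G$. We may assume that $G$ has an irreducible subgraph $G'$, of entropy greater than $h_0$, that omits a vertex $v$. Indeed, a suitable number of closed paths of one large length at one vertex generate a subshift of entropy strictly between $h_0$ and that of $K$. This subshift omits some word, which becomes a vertex $v$ after recoding by long words. Take for $G'$ an irreducible component of $G\setminus\{v\}$ of largest entropy.

Consider codes that stay in $G'$ in the remote past and future, and visit $v$ only at time $0$. Uncountably many of them share one future, and the corresponding points lie on one stable manifold. An uncountable subset of a line contains a point on which it accumulates from both sides. Let $x$ be such a point, with code $(x_j)$.

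Choose $\delta$ small enough for (C), and such that points of $K$ with different symbols at time $0$ are more than $3\delta$ apart. By Lemma 2, the stable arc of $x$ has points outside $\Lambda$ arbitrarily close to $x$ on both sides. Take two of them as the ends of the vertical axis of $R$. Make $R$ so narrow that its top and bottom miss $\Lambda$. We may assume that $\operatorname{diam}R<\delta$ and that (C) applies, with neighbourhood $O$.

Choose $\ell$ so large that:

- $x_{-\ell}$ and $x_\ell$ belong to $G'$;
- points whose codes agree on $[-\ell,\ell]$ are within $\delta/2$ of each other;
- points whose codes agree with that of $x$ on $[-\ell,\ell]$ lie in $O$.

Consider the paths of length $n$ that begin with $x_0\dots x_\ell$, continue in $G'$, and end with $x_{-\ell}\dots x_0$. They are loops at $v$ with no intermediate visit to $v$. By the Perron–Frobenius theorem, their number $M$ is at least $e^{h_0n}$ for infinitely many $n$. Let $y_i$ be the periodic point given by the $i$th loop, and put $V_i=V(y_i)$.

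Two different loops differ at some time, and at that time the two orbits are more than $3\delta$ apart. So the strips are disjoint, and we number them from left to right. Statement (a) follows from (C), since $P$ is injective and $P(\Lambda)=\Lambda$. For $0<j<n$, the point $P^jy_i$ is more than $3\delta$ from $x$, which gives (b).

For (c), take $y\in K$ coded by a two-sided concatenation of the loops, with $\nu_0,\nu_1,\dots$ starting at time $0$. The codes of $y$ and $y_{\nu_0}$ agree on $[-\ell,n+\ell]$. Their orbits are therefore within $\delta/2$ up to time $n$, and so $W(y)\subset V_{\nu_0}$. The same argument applies to each $P^{kn}y$. Since $P^nW(y)\subset W(P^ny)$, the arc $W(y)$ has the required property. ∎

## 3. Results and Discussion

*3.1. Existence of exact return maps*

**Theorem 1.** *Let $\Lambda$ be thin, and let $g$ be a mixing Markov map with $h(g)<h(P)$. There is a continuous function $\varphi:U\to I$ such that $\varphi\circ P=g\circ\varphi$ on $U$ and $\varphi(\Lambda)=I$. If $g$ has constant absolute slope, $\varphi$ can be taken Hölder continuous.*

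**Proof.** By (A), we may assume that $g$ has slopes $\pm s$. Choose $h_0$ with $\log s<h_0<h(P)$. By (B), there is a horseshoe $K\subset\Lambda$ of entropy greater than $h_0$. Apply Lemmas 1 and 3 with the same $n$, so large that
$$M\ge2N\qquad\text{and}\qquad 3s^{-n}\le s^{-1}.$$

*Step 1: dividing the rectangle.* By Lemma 1(c), every $z\in Z$ has an *address* $(c_1,c_2,\dots)$, meaning that
$$\{z\}=\bigcap_k\beta_{c_1}\cdots\beta_{c_k}(Z).$$
For each $i<N$, take an address of the point $z_i$ of Lemma 1(d). Let $W_i$ be the arc given by Lemma 3(c) for the sequence
$$2i,\quad 2c_1-1,\quad 2c_2-1,\quad\dots$$
The disjoint arcs $W_i\subset V_{2i}$ cut $R$ into pieces $R_1,\dots,R_N$, from left to right. We assign each arc to the piece on its left. Then $V_{2i-1}\subset R_i$. Put
$$B=\bigcup_{\nu=1}^MP^n(V_\nu),\qquad B_i=B\cap R_i .$$
We have
$$P^j(B)\cap B=\varnothing\qquad(0<j<n). \tag{2}$$
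Indeed, if $p\in B$ and $P^jp\in P^n(V_\nu)$, then $p\in P^{n-j}(V_\nu)\cap R$, contrary to Lemma 3(b).

*Step 2: the functional equation.* Define $\theta:U\to Z$ by
$$\theta(p)=\begin{cases}\beta_i\,\theta(P^np),&p\in B_i,\\ d\,\theta(Pp),&p\notin B.\end{cases} \tag{3}$$
Repeated substitution gives an infinite composition of uniform contractions of $Z$, so (3) has exactly one solution. By (2),
$$\theta(Pp)=d^{\,n-1}\theta(P^np)\qquad(p\in B). \tag{4}$$

Put $\varphi_0=g^{n-1}\Gamma\theta$. For $p\notin B$, the identity $g\Gamma d=\Gamma$ gives $g\varphi_0(p)=\varphi_0(Pp)$. For $p\in B_i$, Lemma 1(a) and (4) give
$$g\varphi_0(p)=g^n\Gamma\beta_i\theta(P^np)=\Gamma\theta(P^np)=g^{n-1}\Gamma d^{\,n-1}\theta(P^np)=\varphi_0(Pp).$$
Thus $\varphi_0$ satisfies (1) on $U$.

*Step 3: the values of $\theta$.* Let $(c_k)$ be an address of $z$. Let $W$ be an arc given by Lemma 3(c), with $\nu_k=2c_k-1$ for $k\ge1$. For $w\in W$ and $k\ge1$ we have
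$$P^{kn}w\in P^n(V_{\nu_{k-1}})\cap V_{2c_k-1}\subset B_{c_k}.$$
Hence $\theta(P^nw)=z$. Since $W$ meets $K$, this shows that $\theta(K)=Z$. It also shows that
$$\theta(P^nw)=z_i\qquad(w\in W_i). \tag{5}$$

*Step 4: continuity.* By Lemma 3(a), there is $m\ge1$ such that $X=P^m(U)$ misses the upper and lower sides of all the strips forming $B$. Note that $P(X)\subset X$.

Let $E$ be the closure of $B_2\cup\dots\cup B_{N-1}$. It lies between $W_1$ and $W_{N-1}$, so it misses the vertical sides of $R$. Therefore $X\cap E\cap\partial B=\varnothing$. By compactness there is $r_0>0$ such that every closed ball of radius $r\le r_0$ centred in $X$ lies in $U$, meets at most one arc $W_i$, and either misses $E$ or lies in $B$.

Let $L>1$ be a Lipschitz constant for both $P$ and $P^n$ on $U$. Put
$$\omega(r)=\sup\{\operatorname{dist}(\theta p,\theta p'):\ p\in X,\ p'\in U,\ \operatorname{dist}(p,p')\le r\}.$$
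Take such a pair with $r\le r_0$, and consider the ball of radius $r$ about $p$. There are three cases.

1. *The ball misses $E$.* Lemma 1(b) and (4) show that $\theta=d\circ\theta\circ P$ holds on $B_1\cup B_N$ as well as outside $B$. Hence $\operatorname{dist}(\theta p,\theta p')\le s^{-1}\omega(Lr)$.

2. *The ball lies in $B$, and $p,p'$ lie in the same $B_i$.* Then (3) gives the bound $s^{-n}\omega(Lr)$.

3. *The ball lies in $B$, and $p,p'$ lie in different pieces.* The ball is connected, so these pieces are $B_i$ and $B_{i+1}$ for some $i$, and the ball contains a point of $W_i$. By (5), $\theta(P^np)$ is within $\omega(Lr)$ of $z_i$. So $\theta(P^np')$ is within $2\omega(Lr)$ of $z_i$. Since $\beta_i(z_i)=\beta_{i+1}(z_i)$, we get the bound $3s^{-n}\omega(Lr)$.

Consequently $\omega(r)\le s^{-1}\omega(Lr)$ for $r\le r_0$. As $\omega$ is bounded, it follows that $\omega(r)=O(r^{\alpha})$ with $\alpha=\log s/\log L$. Thus $\theta$ is Hölder continuous on $X$.

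The function $\varphi=\varphi_0\circ P^m$ is then Hölder continuous on $U$ and satisfies (1). By Step 3, $\varphi(K)=I$. ∎

*3.2. The criterion for reducibility*

**Theorem 2.** *A thin mixing attractor has a one dimensional return map if and only if*
$$h(P)>\tfrac12\log2 .$$
*In that case the entropies of its return maps form a dense subset of $(\frac12\log2,\,h(P)]$.*

**Proof.** The sets $P^m(U)$ all have the same finite number of components, so $\Lambda$ has finitely many components. The map $P$ permutes them, and mixing forces $\Lambda$ to be connected.

Suppose that (1) holds with $\varphi$ nonconstant. Then $\varphi(\Lambda)$ is a nondegenerate compact interval. The map $g$ is continuous because $\varphi$ is a quotient map, and it is mixing because it is a factor of a mixing map. By (A),
$$\tfrac12\log2<h(g)\le h(P).$$

Conversely, suppose that $h(P)>\frac12\log2$. Then Theorem 1 applies to a Štefan map of large odd period.

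Finally, tent maps with slope in $(\sqrt2,2]$ are mixing on their cores, and the Markov slopes are dense there [18]. These maps and their iterates have entropies dense in $(\frac12\log2,\infty)$. Theorem 1 now gives the last assertion. ∎

The condition can fail for chaotic attractors. There are pseudo-Anosov braids with dilatation arbitrarily close to $1$ [19]. The derived-from-pseudo-Anosov construction [20] turns them into thin mixing hyperbolic attractors in the disc, with the same entropy. Suspension gives flows in a solid torus in $\mathbb R^3$. When the dilatation is below $\sqrt2$, the attractor in this section has no scalar return map in any continuous observable.

The obstruction is removed by sampling less often, as Theorem 1 applied to $P^k$ shows.

**Corollary 1.** *If $\Lambda$ is thin and $k\,h(P)>\log2$, there is a continuous surjection $\varphi:\Lambda\to I$ with $\varphi\circ P^k=4\varphi(1-\varphi)$.*

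*3.3. Return maps of the Rössler system*

Consider
$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=0.2+z(x-15), \tag{6}$$
with the section $\{y=0,\ x<0\}$. Wilczak, Serrano and Barrio [21] proved the following with computer assistance, for $0.12\le a\le0.3659$. The Poincaré map is smooth on
$$U=\{-30.53\le x\le-3,\ \ 0.004\le z\le0.011\}$$
and maps $U$ into its interior. Their table of entropy bounds, which is in base 2, gives $h(P)\ge0.69\log2$ throughout this range and $h(P)\ge1.27\log2$ for $a\ge0.225$.

**Corollary 2.** *For $0.12\le a\le0.3$, every mixing Markov map of entropy below $0.69\log2$ is a return map of (6). For $0.225\le a\le0.3$, there is a continuous $\varphi:U\to I$ with $\varphi(\Lambda)=I$ and*
$$\varphi(Pp)=4\varphi(p)\bigl(1-\varphi(p)\bigr)\qquad\text{for all }p\in U.$$

**Proof.** By Theorem 1, it suffices to show that $\Lambda$ is thin. This needs an argument, because the divergence of (6) changes sign. We first show that $y>-46$ on orbits starting in $U$.

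On these orbits $z>0$. At a point where $y=\dot y=0$, we have $\ddot y=-z<0$. Hence, once $y$ has become positive, its next zero has $\dot y=x<0$ and is a return to $U$. So it suffices to treat an orbit segment that starts in $U$ and stays in $\{y\le0\}$.

Put $\varepsilon=0.01$, $r^2=(x-15)^2+y^2$ and
$$F=\tfrac12r^2+z+\varepsilon x(1-y).$$
On $U$ we have $F<1040$. Differentiation gives
$$\dot F=y\,[\,15-\varepsilon+(a+\varepsilon)y-\varepsilon ax\,]+0.2-\varepsilon x^2-\varepsilon z(1-y).$$

Suppose that $y\le0$, $z>0$ and $F\le1040$. Then $F\ge0.495r^2-0.01r$, so $r<46$. The bracket is therefore at least
$$14.99-0.31\cdot46-0.003\cdot61>\tfrac12 .$$
It follows that $\dot F\le0.2-|y|/2-\varepsilon x^2-\varepsilon z$. If this bound is nonnegative, then $|y|\le0.4$, $|x|<4.5$ and $z\le20$, which forces $F<211$. Thus $\dot F<0$ on the level $F=1040$, and the segment never reaches that level. This proves $y>-46$.

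Let $\mathbf v$ be the vector field of (6). Where $y>-46$ we have
$$\operatorname{div}(e^{-y}\mathbf v)=e^{-y}(a-15-ay)<e^{-y}(47a-15)<0.$$
The orbits through $\Lambda$ form a compact invariant set on which the flow strictly contracts the measure $e^{-y}\,dx\,dy\,dz$. This set must have zero volume, so $\Lambda$ is thin. ∎

*3.4. Return maps of the Hénon map*

Let $H(x,y)=(1-ax^2+y,\ bx)$, with $a\ne0$ and $0<|b|<1$. Let $\mathcal K$ be the compact set of points whose full orbit is bounded.

**Corollary 3.** *Every mixing Markov map of entropy below $h(H|_{\mathcal K})$ is a continuous factor of $H|_{\mathcal K}$. For $a=1.4$ and $b=0.3$, this includes the Štefan map of period five.*

**Proof.** Replace $1-ax^2$ by a bounded smooth function that agrees with it on a large interval. The resulting diffeomorphism agrees with $H$ near $\mathcal K$ and has Jacobian $-b$. For large $r$, it maps the rectangle $\{|x|\le r,\ |y|\le\sqrt{|b|}\,r\}$ into its interior. Its attractor is thin.

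By (B), the horseshoe $K$ in the proof of Theorem 1 can be taken in the region where the two maps agree. Then $K\subset\mathcal K$, and that proof gives $\varphi(K)=I$.

For the classical parameters, Day, Frongillo and Treviño [22] proved that the entropy is at least $0.4320$. On the other hand $\lambda_5<1.52$, so $\log\lambda_5<0.42$. ∎

*3.5. Limits of the reduction*

**Coordinates cannot be functionally related.** The reduction tested in [1] asks that $v=F(u)$ on the attractor, which makes the coordinate $u$ injective there. Then $P|_\Lambda$ would be conjugate to a homeomorphism of a finite union of intervals and points, and would have zero entropy. In the setting of Section 2.1, this reduction is therefore impossible whenever $h(P)>0$. The observables of Theorem 1 are not coordinates, and they discard some information, since $h(g)<h(P)$.

**Thinness cannot be omitted.** Let $P$ be a hyperbolic automorphism of the torus. A return map $g$ would be a mixing interval map, so the iterates of a nondegenerate interval could not have lengths tending to zero. Hence $\varphi$ would be constant on stable lines. These are dense, so no return map exists, however large the entropy.

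**The Markov condition cannot be omitted.** Let $\Lambda$ be a hyperbolic attractor. Let $g$ be a mixing tent map on its core, whose turning point $c$ is nonrecurrent and has an infinite orbit. We show that $g$ is not a return map of $\Lambda$.

Otherwise, a Markov partition would give a factor map $\Phi$ from a vertex shift onto $g$. Write $c_j=g^j(c)$. Choose $r$ so that sequences agreeing on $[-r,r]$ have $\Phi$-values closer than $\inf_{j\ge1}|c_j-c|$. Take $\xi$ with $\Phi(\xi)=c_1$, the right end of the core. There are times $0\le i<j$ at which $\xi$ shows the same word of radius $r$, and such that $g^i$ and $g^j$ have the same orientation $\eta=\pm1$ at $c_1$.

Let $\xi'$ follow $\xi$ up to time $i$ and then continue as $\xi$ does from time $j$. Relative to $c$, the point $\Phi(\xi')$ has the itinerary of $c_1$ for $i$ steps, followed by the itinerary of $c_{j+1}$. By expansion, $g^i\Phi(\xi')=c_{j+1}$. Since $\Phi(\xi')\le c_1$ and $g^i$ is monotone between these two points, we get $\eta(c_{j+1}-c_{i+1})\le0$. Exchanging $i$ and $j$ gives the opposite inequality. So $c_{i+1}=c_{j+1}$, a contradiction.

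**The two systems of [1].** The neural model has constant negative divergence, so its attractor is thin on any section with a trapping region. We have not verified a trapping region or an entropy bound for it. The Lorenz attractor contains an equilibrium and has a discontinuous Poincaré map, so it falls outside our setting. Its reduction is given in [5].

## 4. Conclusions

For a mixing dissipative attractor with a smooth Poincaré map on a trapping region, one number decides whether an exact scalar return map exists. At or below entropy $\frac12\log2$, no nonconstant continuous observable obeys one. Above this value such maps always exist, however weak the contraction, and they retain as nearly all of the entropy as one wishes.

They are also far from unique, since every mixing Markov map of smaller entropy occurs. An exact return map in an unspecified continuous observable therefore gives a lower bound for the entropy of the flow's Poincaré map, but does not identify its attractor.

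## References

[1] S. Mukherjee, S. K. Palit, D. K. Bhattacharya, Is one dimensional return map sufficient to describe the chaotic dynamics of a three dimensional system?, arXiv preprint (2014).

[2] E. N. Lorenz, Deterministic nonperiodic flow, J. Atmos. Sci. 20 (1963).

[3] J. J. Bramburger, S. L. Brunton, J. N. Kutz, Deep learning of conjugate mappings, arXiv:2104.01874.

[4] R. F. Williams, One-dimensional non-wandering sets, Topology 6 (1967).

[5] W. Tucker, A rigorous ODE solver and Smale's 14th problem, Found. Comput. Math. 2 (2002).

[6] S. Crovisier, E. Pujals, Strongly dissipative surface diffeomorphisms, Comment. Math. Helv. 93 (2018).

[7] M. Barge, Homoclinic intersections and indecomposability, Proc. Amer. Math. Soc. 101 (1987).

[8] J. Boroński, S. Štimac, Densely branching trees as models for Hénon-like and Lozi-like attractors, Adv. Math. 429 (2023).

[9] M. Barge, S. Holte, Nearly one-dimensional Hénon attractors and inverse limits, Nonlinearity 8 (1995).

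[10] M. Boyle, Lower entropy factors of sofic systems, Ergodic Theory Dynam. Systems 3 (1983).

[11] A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, Publ. Math. IHÉS 51 (1980).

[12] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, with a supplement by A. Katok and L. Mendoza, Cambridge University Press, 1995.

[13] T. Homma, A theorem on continuous functions, Kodai Math. Sem. Rep. 4 (1952).

[14] B. Byers, Monotonic semiconjugacies onto expanding maps of the interval, Proc. Amer. Math. Soc. 89 (1983).

[15] M. Hata, On the structure of self-similar sets, Japan J. Appl. Math. 2 (1985).

[16] W. Parry, Symbolic dynamics and transformations of the unit interval, Trans. Amer. Math. Soc. 122 (1966).

[17] S. Ruette, *Chaos on the Interval*, American Mathematical Society, 2017; arXiv:1504.03001.

[18] E. M. Coven, I. Kan, J. A. Yorke, Pseudo-orbit shadowing in the family of tent maps, Trans. Amer. Math. Soc. 308 (1988).

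[19] E. Hironaka, E. Kin, A family of pseudo-Anosov braids with small dilatation, Algebr. Geom. Topol. 6 (2006).

[20] C. Bonatti, R. Langevin, with E. Jeandenans, *Difféomorphismes de Smale des surfaces*, Astérisque 250 (1998).

[21] D. Wilczak, S. Serrano, R. Barrio, A mechanism for growth of topological entropy and global changes of the shape of chaotic attractors, arXiv:2504.04887.

[22] S. Day, R. Frongillo, R. Treviño, Algorithms for rigorous entropy bounds and symbolic dynamics, SIAM J. Appl. Dyn. Syst. 7 (2008).
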